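\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,fullpage}
\bibpunct{(}{)}{;}{a}{,}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\let\hat\widehat
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\reals{\mathbb{R}}
\def\Sm{\mathcal{S}}
\def\ds{\displaystyle}

\title{Sparsistency of Sparse Additive Models by Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ravikumar, Lafferty, Liu and
Wasserman that the sparse additive model (SpAM) estimator selects exactly the
relevant variables. The proof compares the objective at the estimator with its
value at two other points: the projection of the estimator onto the true model,
and the truth. It uses no subgradients, no restricted optimization problem and
no dual witness, and its only probabilistic ingredient is a chi-squared tail
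bound. The result holds in finite samples, for every minimizer, and under
weaker rate conditions than the original. We make explicit an eigenvalue bound
that the original proof uses but its statement omits, and we show by example
that the theorem is false without it.

\medskip\noindent
{\em Keywords:} additive model, grouped lasso, variable selection, incoherence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Variable selection is now well understood for the linear model
$Y_i=X_i^T\beta+\epsilon_i$, even with more covariates than observations.
When the irrelevant covariates are sufficiently incoherent with the relevant
ones, the lasso \citep{Tib96} finds the support of $\beta$ with probability
tending to one; see \citet{MB06}, \citet{Tro06}, \citet{ZY06} and
\citet{Wai09}.

\citet{RLLW} carried this property, which they call {\em sparsistency}, over
to the additive model
\begin{equation}\label{eq:model}
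Y_i=\sum_{j=1}^p f_j(X_{ij})+\epsilon_i,\qquad i=1,\ldots,n.
\end{equation}
Their estimator, SpAM, penalizes the sum of the empirical norms of the
component functions. With orthogonal series smoothing it is a form of the
grouped lasso \citep{YL06}. Their main result, Theorem~2 of that paper, gives
conditions under which SpAM is sparsistent. All our references are to the
arXiv version.

The proofs of such results that we know of rest on first order optimality
conditions. \citet{RLLW} use the witness method of \citet{Wai09}. In its
developed form \citep{OWJ11,LST15}, this method solves the problem restricted
to the true support, recovers a subgradient from the stationarity equations,
verifies strict dual feasibility, and then rules out other solutions.
\citet[Lemma~6]{Tro06} also starts from the restricted solution and its
subgradient, and shows that perturbing it increases the objective. The shortest
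argument we know is that of \citet[Section~6]{GB09}, given there for the
noiseless lasso. It writes down the Karush--Kuhn--Tucker (KKT) conditions at the full
solution and eliminates the relevant block from them.

In this paper we show that optimality conditions are not needed. We use only
the {\em basic inequality}, which says that the objective is no larger at the
estimator than at any competitor. This is the standard tool for estimation
bounds, where the competitor is the true parameter \citep{BG11,LPGT11}. It also
yields exact zeros, if the competitor is obtained by replacing each irrelevant
component of the estimate with its regression on the relevant variables. The
replacement moves the fit no farther from the truth, and the incoherence
condition says that it lowers the penalty. The idea of such a replacement comes
from the analysis of noiseless basis pursuit by \citet{Tro04}, extended to
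blocks by \citet{EKB10}. Our contribution is to insert it into the basic
inequality, where it handles noise and truncation bias as well. One inequality,
applied twice on one event, then proves the whole theorem.

The argument also relaxes the conditions on the regularization parameter
$\lambda$. With $s$ relevant variables, $d$ basis functions per variable, and
minimum signal sizes $r\ge\rho$ defined in Section~\ref{sec:notation}, the
following quantities are required to tend to zero:
\begin{center}
\begin{tabular}{lll}
& \citet{RLLW} & This paper\\[6pt]
Truncation: & $s/(d\lambda)$ & $s/(d^{3/2}\lambda)$\\[6pt]
Noise: & $d\log(d(p-s))/(n\lambda^2)$ & $(d+\log p)/(n\lambda^2)$\\[6pt]
Signal: & $\bigl(\sqrt{\log(sd)/n}+s^{3/2}/d+\lambda\sqrt{sd}\,\bigr)/\rho$
        & $\lambda\sqrt{s}/r$
\end{tabular}
\end{center}

One correction to the original statement is necessary. Its proof uses a lower
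bound on the eigenvalues of the Gram matrix of each irrelevant variable, but
this bound is not listed among the hypotheses. We list it, and we show that the
statement as printed is false. No other assumption is added.

Section~\ref{sec:notation} describes the setting.
Section~\ref{sec:sparsistency} states the sparsistency result, and
Section~\ref{sec:irrelevant} explains the correction. Some remarks on the
method follow in Section~\ref{sec:discussion}. All proofs are collected in
Section~\ref{sec:proofs}; they rely on none of the results cited above.

\section{Notation and Assumptions}
\label{sec:notation}

In model \eqref{eq:model} the covariates $X_{ij}\in[0,1]$ are fixed and the
errors $\epsilon_i$ are independent $N(0,\sigma^2)$. Each component has an
expansion in an orthonormal system on $[0,1]$, with
\begin{equation}\label{eq:sobolev}
f_j=\sum_{k=1}^\infty\beta^*_{jk}\psi_{jk},\qquad
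\sup_x|\psi_{jk}(x)|\le B,\qquad
\sum_{k=1}^\infty k^4\beta_{jk}^{*2}\le C^2 .
\end{equation}
The relevant variables form the set $S=\{j: f_j\neq0\}$, of size $1\le s<p$.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm
of a matrix, and $\Lambda_{\min}$, $\Lambda_{\max}$ for extreme eigenvalues.
On $\reals^n$ we also use $\langle u,v\rangle_n=u^Tv/n$ and the corresponding
norm $\|\cdot\|_n$.

Fix a truncation level $d$. Let $\Psi_j$ be the $n\times d$ matrix with entries
$\psi_{jk}(X_{ij})$, and let $\Sm_j$ be the orthogonal projection onto its
column space. Placing the blocks side by side gives $\Psi$, and keeping only
those with $j\in S$ gives $\Psi_S$. Set $\Sigma_{jj}=\Psi_j^T\Psi_j/n$,
$\Sigma_{jS}=\Sigma_{Sj}^T=\Psi_j^T\Psi_S/n$ and
$\Sigma_{SS}=\Psi_S^T\Psi_S/n$.

A vector $\beta\in\reals^{pd}$ consists of blocks $\beta_j\in\reals^d$. It is
{\em supported on $S$} if $\beta_j=0$ for $j\notin S$. The truncated truth
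$\beta^*$ has blocks $\beta_j^*=(\beta^*_{j1},\ldots,\beta^*_{jd})^T$, and we
put
\[
\rho=\min_{j\in S}\|\beta_j^*\|_\infty,\qquad
r=\min_{j\in S}\|\beta_j^*\|\ge\rho .
\]

For $\lambda>0$, a SpAM estimate $\hat\beta$ is any minimizer of
\begin{equation}\label{eq:spam}
F(\beta)=\tfrac12\|Y-\Psi\beta\|_n^2+\lambda\,\Omega(\beta),\qquad
\Omega(\beta)=\sum_{j=1}^p\|\Psi_j\beta_j\|_n ,
\end{equation}
and it selects the variables $\hat S=\{j:\hat\beta_j\ne0\}$. A minimizer exists
because $F$ is a continuous, coercive function of the vectors $\Psi_j\beta_j$.

The design conditions are that, for constants $0<C_{\min}\le C_{\max}<\infty$
and $0<\delta\le1$,
\begin{gather}
C_{\min}\le\Lambda_{\min}(\Sigma_{SS})\le\Lambda_{\max}(\Sigma_{SS})\le C_{\max},
\label{eq:eig}\\
\max_{j\notin S}\bigl\|\Sigma_{jS}\Sigma_{SS}^{-1}\bigr\|\le
\sqrt{\frac{C_{\min}}{C_{\max}}}\;\frac{1-\delta}{\sqrt s},
\label{eq:inc}\\
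\min_{j\notin S}\Lambda_{\min}(\Sigma_{jj})\ge C_{\min}.
\label{eq:tacit}
\end{gather}
The first two are stated by \citet{RLLW}, and the third is the one they use
tacitly. In limits, the design, the functions $f_j$, and $p,s,d,\lambda$ may
change with $n$, while $\sigma,B,C,C_{\min},C_{\max},\delta$ stay fixed.

\section{Theoretical Properties}

\subsection{Sparsistency}
\label{sec:sparsistency}

We begin with a statement for fixed $n$.

\begin{theorem}\label{thm:main}
Let \eqref{eq:eig}--\eqref{eq:tacit} hold, and let
\begin{equation}\label{eq:window}
\frac{4BCs}{\delta d^{3/2}}\;\le\;\lambda\;<\;\frac{C_{\min}\,r}{3\sqrt{sC_{\max}}}.
\end{equation}
Then, with probability at least
$1-p\,2^{d/2}\exp\{-n\delta^2\lambda^2/(64\sigma^2)\}$, every minimizer of
\eqref{eq:spam} satisfies $\hat S=S$.
\end{theorem}

On this event the minimizer is in fact unique, since \eqref{eq:eig} makes $F$
strictly convex on the vectors supported on $S$. The second part of the next
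result is Theorem~2 of \citet{RLLW}.

\begin{corollary}\label{cor:main}
Let \eqref{eq:eig}--\eqref{eq:tacit} hold. Then $\P(\hat S=S)\to1$ provided
that
\begin{equation}\label{eq:new}
\frac{s}{d^{3/2}\lambda}\to0,\qquad
\frac{d+\log p}{n\lambda^2}\to0,\qquad
\frac{\lambda\sqrt s}{r}\to0 .
\end{equation}
In particular, $\P(\hat S=S)\to1$ if $d\to\infty$, $d=o(n)$, and
\begin{equation}\label{eq:old}
\frac{s}{d\lambda}\to0,\qquad
\frac{d\log(d(p-s))}{n\lambda^2}\to0,\qquad
\frac1\rho\left(\sqrt{\frac{\log(sd)}{n}}+\frac{s^{3/2}}{d}
+\lambda\sqrt{sd}\right)\to0 .
\end{equation}
\end{corollary}

As an illustration, take $s=O(1)$, $d\asymp n^{1/5}$ and $r$ bounded away from
zero. The choice $\lambda=\{(d+\log p)/n\}^{1/4}$ satisfies \eqref{eq:new}
whenever $\log p=o(n)$. The range obtained by \citet{RLLW} in this setting is
$p=O(e^{n^\xi})$ with $\xi<3/5$. The gain comes from working with Euclidean
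rather than coordinatewise bounds, and is not peculiar to our method.

\subsection{The Irrelevant Variables}
\label{sec:irrelevant}

In verifying dual feasibility, \citet{RLLW} bound $g_j^T\Sigma_{jj}^{-1}g_j$ by
$\|g_j\|^2/C_{\min}$ for $j\notin S$. This is condition \eqref{eq:tacit}, and
it does not follow from \eqref{eq:eig} and \eqref{eq:inc}. Some condition of
this kind is unavoidable. The fitted components depend on $\Psi_j$ only through
its column space, whereas \eqref{eq:inc} can hold merely because $X_j$ varies
very little.

\begin{theorem}\label{thm:example}
There is a sequence of problems with $p=3$, $s=2$, the cosine basis and every
$\Sigma_{jj}$ invertible, for which \eqref{eq:sobolev}, \eqref{eq:eig},
\eqref{eq:inc} and \eqref{eq:old} hold with $d\asymp n^{1/5}$, and yet
$\P(\hat S=S)\to0$.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

The proof explains the form of the incoherence condition. The constant in
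\eqref{eq:inc} is just what is needed to ensure that regressing an irrelevant
component on the relevant variables multiplies its penalty by at most
$1-\delta$; see \eqref{eq:shrink}. That property involves only the column
spaces of the $\Psi_j$. When the $\Sigma_{jj}$ are invertible it can be assumed
in place of \eqref{eq:inc} and \eqref{eq:tacit}, with no change to the rest of
the argument.

The block elimination of \citet{GB09} can be viewed as differentiating the
objective along the segment from the estimate to our competitor. Comparing the
two endpoints instead avoids the subdifferential of the penalty, and it does
not require exact optimality. If an algorithm such as backfitting is stopped at
a point $\hat\beta$ with $F(\hat\beta)\le\min F+t$, the first comparison below
gives $\sum_{j\notin S}\|\Psi_j\hat\beta_j\|_n\le t/(\delta\lambda-2\eta)$,
where $\eta<\delta\lambda/2$ is the noise level defined in the proof.

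Like the original, our argument is confined to smoothers that are projections.
We have not considered the persistence theorem of \citet{RLLW}, which concerns
prediction risk and is independent of the result treated here.

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e=Y-\Psi\beta^*$ and $\eta=\max_j\|\Sm_je\|_n$. For every $u\in\reals^{pd}$
we have
$\langle e,\Psi u\rangle_n=\sum_j\langle\Sm_je,\Psi_ju_j\rangle_n\le\eta\,\Omega(u)$.
Expanding the squares in $F(\hat\beta)\le F(\beta)$ therefore gives, for every
$\beta$, the basic inequality
\begin{equation}\label{eq:basic}
\tfrac12\|\Psi(\hat\beta-\beta^*)\|_n^2-\tfrac12\|\Psi(\beta-\beta^*)\|_n^2
\;\le\;\eta\,\Omega(\hat\beta-\beta)+\lambda\{\Omega(\beta)-\Omega(\hat\beta)\}.
\end{equation}
Also, if $u$ is supported on $S$, then \eqref{eq:eig} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:cs}
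\Omega(u)\le\sqrt{C_{\max}}\sum_{j\in S}\|u_j\|\le\sqrt{sC_{\max}}\,\|u\| .
\end{equation}
We show that $\hat S=S$ on the event $\{2\eta<\delta\lambda\}$, and then bound
the probability of this event.

\medskip
{\em No irrelevant variable is selected.}
Let $b$ be $\hat\beta$ with its blocks in $S$ set to zero, and let $P$ be the
orthogonal projection onto the column space of $\Psi_S$. Then $P\Psi b=\Psi c$,
where $c$ is supported on $S$ and
$c_S=\sum_{j\notin S}\Sigma_{SS}^{-1}\Sigma_{Sj}b_j$. Using \eqref{eq:cs},
\eqref{eq:inc} and \eqref{eq:tacit} in turn,
\begin{equation}\label{eq:shrink}
\Omega(c)\le\sqrt{sC_{\max}}\,\|c\|
\le(1-\delta)\sqrt{C_{\min}}\sum_{j\notin S}\|b_j\|
\le(1-\delta)\,\Omega(b).
\end{equation}
Take $\beta=\hat\beta-b+c$ in \eqref{eq:basic}. Since
$\Psi(\beta-\beta^*)=P\Psi(\hat\beta-\beta^*)$, the left side is nonnegative.
On the right side, \eqref{eq:shrink} gives
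$\Omega(\hat\beta-\beta)\le2\Omega(b)$ and
$\Omega(\beta)\le\Omega(\hat\beta)-\Omega(b)+\Omega(c)
\le\Omega(\hat\beta)-\delta\,\Omega(b)$. Hence
\[
0\le(2\eta-\delta\lambda)\,\Omega(b).
\]
So $\Omega(b)=0$, and $b=0$ by \eqref{eq:tacit}.

\medskip
{\em Every relevant variable is selected.}
Now $\Delta=\hat\beta-\beta^*$ is supported on $S$. Take $\beta=\beta^*$ in
\eqref{eq:basic}. By \eqref{eq:eig}, the triangle inequality, \eqref{eq:cs} and
$\eta<\lambda/2$,
\begin{equation}\label{eq:est}
C_{\min}\|\Delta\|^2\le\|\Psi\Delta\|_n^2\le2(\eta+\lambda)\,\Omega(\Delta)
\le3\lambda\sqrt{sC_{\max}}\,\|\Delta\| .
\end{equation}
Thus $\|\Delta\|<r$ by \eqref{eq:window}, and no block $\hat\beta_j$ with
$j\in S$ can vanish.

\medskip
{\em The probability of the event.}
Write $e=v+\epsilon$, where $v$ is the truncation error. By \eqref{eq:sobolev},
the Cauchy--Schwarz inequality and \eqref{eq:window},
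\[
|v_i|\le B\sum_{j\in S}\sum_{k>d}|\beta^*_{jk}|
\le sBC\Bigl(\sum_{k>d}k^{-4}\Bigr)^{1/2}
\le\frac{sBC}{d^{3/2}}\le\frac{\delta\lambda}4 ,
\]
so $\|\Sm_jv\|_n\le\delta\lambda/4$ for all $j$. Each
$n\|\Sm_j\epsilon\|_n^2/\sigma^2$ is chi-squared with at most $d$ degrees of
freedom, and $\E\exp(\chi^2_d/4)=2^{d/2}$. A union bound and Markov's inequality
give
\begin{equation}\label{eq:prob}
\P(2\eta\ge\delta\lambda)
\le\sum_{j=1}^p\P\Bigl(\|\Sm_j\epsilon\|_n\ge\frac{\delta\lambda}4\Bigr)
\le p\,2^{d/2}\exp\Bigl(-\frac{n\delta^2\lambda^2}{64\sigma^2}\Bigr),
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Under \eqref{eq:new}, condition \eqref{eq:window} holds for large $n$ and the
bound \eqref{eq:prob} tends to zero. Now assume \eqref{eq:old} with
$d\to\infty$. The first and third limits in \eqref{eq:new} follow from $d\ge1$
and $r\ge\rho$. Since $\rho\le C$, the last limit in \eqref{eq:old} forces
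$s<d$ for large $n$. Then $p\le(s+1)(p-s)\le d(p-s)$, so
$d+\log p\le2d\log(d(p-s))$ once $d\ge3$. This gives the second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\psi_{jk}(x)=\sqrt2\cos(\pi kx)$, $f_1(x)=f_2(x)=\sqrt2\cos(\pi x)$ and
$f_3=0$. Then \eqref{eq:sobolev} holds with $B=\sqrt2$ and $C=1$, and
$\rho=1$. Take $d=\lceil n^{1/5}\rceil$ and $\lambda=n^{-1/6}$, which satisfy
\eqref{eq:old}, and let $n$ be so large that $d(d+1)<n$. With
$\theta_i=\pi(i-\frac12)/n$ and $0<\tau\le\frac12$, define $X_{ij}\in[0,1]$ by
\[
\cos\pi X_{i1}=\cos\theta_i,\qquad
\cos\pi X_{i2}=\cos((d+1)\theta_i),\qquad
\cos\pi X_{i3}=\tau(\cos\pi X_{i1}+\cos\pi X_{i2}).
\]

We first check the design conditions. Since $\sum_i\cos(m\theta_i)=0$ for
integers $0<m<2n$, the vectors $(\sqrt2\cos k\theta_i)_{i\le n}$ with
$1\le k<n$ are orthonormal for $\langle\cdot,\cdot\rangle_n$ and orthogonal to
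constants. The columns of $\Psi_S$ are those with $k=1,\ldots,d$ and
$k=d+1,2(d+1),\ldots,d(d+1)$. Hence $\Sigma_{SS}=I$, and \eqref{eq:eig} holds
with $C_{\min}=C_{\max}=1$. As $\tau\to0$ with $n$ fixed, each column of
$\Psi_3$ tends to a constant vector, so $\Sigma_{3S}\to0$. We may therefore
choose $\tau=\tau_n$ so that \eqref{eq:inc} holds with $\delta=\frac12$.

To see that $\Sigma_{33}$ is invertible, suppose $\Psi_3u=0$ and let
$q=\sum_{k=1}^du_kT_k$, where $T_k$ is the $k$th Chebyshev polynomial. The
polynomial $q(\tau x+\tau T_{d+1}(x))$ has degree less than $n$ and vanishes at
the $n$ distinct points $\cos\theta_i$. Thus $q=0$ and $u=0$.

The derivation of \eqref{eq:prob} used only \eqref{eq:sobolev} and the lower
bound in \eqref{eq:window}, which holds for large $n$. So $\eta<\lambda/2$ with
probability tending to one. On this event, suppose that some minimizer has
$\hat\beta_3=0$. Then \eqref{eq:est}, which needs neither \eqref{eq:inc} nor
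\eqref{eq:tacit}, applies to $\Delta=\hat\beta-\beta^*$. Together with
\eqref{eq:cs} it gives $\Omega(\Delta)\le6\lambda$.

Let $\gamma$ have blocks $\gamma_1=\gamma_2=0$ and
$\gamma_3=(1/\tau,0,\ldots,0)^T$. Then $\Psi\gamma=\Psi\beta^*$, but
$\Omega(\gamma)=\sqrt2$ while $\Omega(\beta^*)=2$. The vector $\gamma+\Delta$
has the same fitted values as $\hat\beta$, and for large $n$
\[
\Omega(\gamma+\Delta)\le\sqrt2+6\lambda<2-6\lambda\le\Omega(\hat\beta).
\]
This contradicts the minimality of $\hat\beta$. Hence, with probability tending
to one, every minimizer selects the irrelevant third variable.
\end{proof}

\end{document}
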